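\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\uZ}{\underline{\mathbb Z}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\V}{\mathbb V}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ln}{\mathcal L^{n}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of the characterization of the higher-dimensional Contou-Carr\`ere symbol by invariance under automorphisms}
\author{Claude}
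\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
V.~Levashev proved that, over a torsion-free base ring, an automorphism-invariant functorial polymultiplicative map of $n+1$ invertible $n$-times iterated Laurent series is a power of the Contou-Carr\`ere symbol times a function of the valuations. We give a short proof by induction on the number of arguments that are not local parameters. It needs no classification of invariant polylinear forms, and it works over every base ring.
\end{abstract}

\section{Introduction}

The symbol constructed by C.~Contou-Carr\`ere in \cite{CC} (see also P.~Deligne \cite{Del}) extends the tame symbol from fields to all commutative rings $A$. It is a bimultiplicative map
$$CC_1\colon A((t))^*\times A((t))^*\longrightarrow A^*.$$
Put $\Ln(A)=A((t_1))\dots((t_n))$. D.~Osipov and X.~Zhu \cite{OZ} for $n=2$, and S.~Gorchinskiy and D.~Osipov \cite{GO15} for all $n$, constructed its higher-dimensional version
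$$CC_n\colon (\Ln(A)^*)^{\times(n+1)}\longrightarrow A^*.$$

By a \emph{symbol over a ring $R$} we mean any family of maps
$$\Phi\colon (\Ln(A)^*)^{\times(n+1)}\longrightarrow A^*$$
that is functorial in the $R$-algebra $A$ and multiplicative in each argument. No antisymmetry is required. Over a torsion-free ring, the powers of $CC_n$ are the only symbols satisfying the Steinberg relations \cite{GO15}. They are also invariant under continuous automorphisms $\varphi$ of the $A$-algebra $\Ln(A)$ (see \cite{GO16}), in the sense that
\begin{equation}\label{inv}
\Phi(\varphi(f_0),\dots,\varphi(f_n))=\Phi(f_0,\dots,f_n).
\end{equation}
V.~Levashev \cite{Lev} showed that this second property characterizes them as well, up to a function of the valuations $v(f_i)$. We prove his theorem in the following form. The notation is explained in \S\ref{defs}.

\begin{theorem}\label{main}
Let $\Phi$ be a symbol over a ring $R$. Assume one of the following.
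\begin{enumerate}
\item[\textup{(A)}] Equality \eqref{inv} holds over all $R$-algebras, for all continuous automorphisms.
\item[\textup{(B)}] The ring $R$ is torsion-free, and \eqref{inv} holds over all $R\otimes\Q$-algebras, for those continuous automorphisms for which all $\varphi(t_i)$ come from $\Ln(\Q)$.
\end{enumerate}
Then there are $m\in\uZ(R)$ and a polylinear morphism $\omega\colon(\uZ^n_R)^{\times(n+1)}\to\mathbb G_{m,R}$ such that
\begin{equation}\label{maineq}
\Phi(f_0,\dots,f_n)=\omega(v(f_0),\dots,v(f_n))\,CC_n(f_0,\dots,f_n)^m
\end{equation}
for every $R$-algebra $A$ and all $f_i\in\Ln(A)^*$. The morphism $\omega$ is invariant under upper unitriangular matrices with entries in $\uZ(R)$.
\end{theorem}

For torsion-free $R$ this is \cite[Theorems 1 and 5, Corollary 4]{Lev}. Case (A) for rings with torsion appears to be new, and it needs no additional argument.

The proof in \cite{Lev} rests on an additive theorem, which extends \cite[Lemmas 5.7, 5.8]{OZ}: under a condition on the ring, an invariant continuous polylinear form is a multiple of $\Res(f_0\,df_1\wedge\dots\wedge df_n)$. That theorem is carried over to symbols by the exponential map, and the resulting constants are then compared. For $n=1$ the condition on the ring in the additive theorem was later removed in \cite{Lev2}.

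We neither use nor reprove the additive theorem. We divide $\Phi$ by a power of $CC_n$ and show that the quotient $\Psi$ depends only on the valuations. If $\varphi$ multiplies $t_j$ by a unit $u$ and fixes the other variables, then invariance gives
\begin{equation}\label{key}
\Psi(u,f_1,\dots,f_n)=
\frac{\Psi(t_j,\varphi^{-1}(f_1),\dots,\varphi^{-1}(f_n))}{\Psi(t_j,f_1,\dots,f_n)}.
\end{equation}
If $t_j$ is not among the $f_i$, this trades $u$ for a variable and keeps the variables that were already present. We can repeat this until $n$ of the arguments are variables, and that case is settled by rescaling.

The closest precedent for \eqref{key} is \cite[\S 4]{GO16}, where substitutions $t_j\mapsto ut_j$ give an explicit formula for $CC_n$ itself. Here they are applied to an unknown symbol, which need not be antisymmetric. The rescaling arguments in Steps 1 and 2 of Proposition~\ref{core} are adapted from \cite[\S 5]{Lev}. Lemma~\ref{density} is a form of the density principle of \cite[\S 5]{GO15} and \cite[Proposition 5]{Lev}. All of these are proved below, and so is the invariance of $CC_n$ to the extent that we need it.

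The facts taken from the literature are listed in \S\ref{defs}. In \S\ref{reduction} we pass from series to Laurent polynomials, and \S\ref{proofs} contains the induction and the proof of Theorem~\ref{main}.

\section{Definitions and known facts}\label{defs}

\subsection{Invertible iterated Laurent series}

Rings are commutative and unital, and $n\ge1$. For $l\in\Z^n$ write $t^l=t_1^{l_1}\cdots t_n^{l_n}$. We call $l$ positive (negative) if its last nonzero coordinate is positive (negative). Whether a formal sum $\sum a_lt^l$ lies in $\Ln(A)$ depends only on its support. The subring of Laurent polynomials in $t_1,\dots,t_n$ is denoted by $A[t^{\pm1}]$.

Let $\uZ(A)$ be the ring of locally constant functions $\Spec A\to\Z$. Any finite set of such functions becomes constant on the factors of a finite product decomposition of $A$. Every character of $\Gm$ over $A$ is $a\mapsto a^d$ for a unique $d\in\uZ(A)$. Indeed, $\sum c_rs^r\in A[s^{\pm1}]$ defines a character exactly when the $c_r$ are orthogonal idempotents with sum~$1$.

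By \cite[Proposition 4.3]{GO15}, there is a functorial direct product decomposition
\begin{equation}\label{dec}
\Ln(A)^*=t^{\uZ^n(A)}\times A^*\times\V_+(A)\times\V_-(A).
\end{equation}
Here $\V_+(A)$ consists of all series $1+\sum_{l>0}a_lt^l$, and $\V_-(A)$ consists of all series $1+g$ with $g=\sum_{l<0}a_lt^l$ nilpotent. The valuation $v\colon\Ln(A)^*\to\uZ^n(A)$ is the projection to the first factor.

\subsection{Continuous automorphisms}

We use the standard topology on $\Ln(A)$ (see \cite[\S 3.2]{GO15}) only through the following fact \cite[Theorems 4.7 and 6.8]{GOCont}. If $g_1,\dots,g_n\in\Ln(A)^*$ and the matrix with columns $v(g_i)$ is upper unitriangular, then there is a unique continuous $A$-algebra automorphism with $t_i\mapsto g_i$ for all $i$.

In particular, for $u\in A^*$ or $u\in\V_+(A)$ we have the continuous automorphism
$$\varphi_{j,u}\colon\quad t_j\mapsto ut_j,\qquad t_i\mapsto t_i\quad(i\ne j).$$
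On Laurent polynomials it acts by ordinary substitution, which commutes with change of the ring $A$.

\subsection{The Contou-Carr\`ere symbol}

Put $\theta=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n}$, and let $\Res(f\theta)$ be the constant term of $f$. Let
$$U(A)=1+\Nil(A)[t^{\pm1}]$$
be the group of Laurent polynomials that differ from $1$ by a nilpotent.

The map $CC_n$ is a symbol over $\Z$, and it is antisymmetric: interchanging two arguments inverts its value. Over $\Q$-algebras it satisfies the following formulas \cite[Theorem 8.17, Proposition 8.22]{GO15} (see also \cite[\S 2]{GO16}):
\begin{align}
CC_n(a,f_1,\dots,f_n)&=a^{\det(v(f_1),\dots,v(f_n))}, && a\in A^*,\label{cc1}\\
CC_n(f_0,f_1,\dots,f_n)&=\exp\Res\Bigl(\log f_0\,\frac{df_1}{f_1}\wedge\dots\wedge\frac{df_n}{f_n}\Bigr), && f_0\in U(A),\label{cc2}\\
CC_n(t^{l_0},\dots,t^{l_n})&=(-1)^{\sgn(l_0,\dots,l_n)}, && l_i\in\Z^n.\label{cc3}
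\end{align}
Here $\sgn\colon(\Z^n)^{\times(n+1)}\to\Z/2\Z$ is a polylinear map invariant under $GL_n(\Z)$. Since $\Z[s^{\pm1}]\subset\Q[s^{\pm1}]$, formula \eqref{cc3} and the equality $CC_n(a,t_1,\dots,t_n)=a$ hold over every ring.

\section{Functorial reduction to Laurent polynomials}\label{reduction}

\begin{definition}
An element of $\Ln(A)^*$ is \emph{simple} if it is a \emph{variable} $t_j$, a \emph{constant} $a\in A^*$, or a \emph{binomial} $1+xt^l$ with $x\in\Nil(A)$ and $l\neq0$. The automorphism $\varphi_{j,u}$ is \emph{elementary} if $u$ is a constant or a binomial with $l>0$. A symbol over $R$ is \emph{weakly invariant} if \eqref{inv} holds over all $R$-algebras for elementary $\varphi$ and simple $f_0,\dots,f_n$.
\end{definition}

\begin{lemma}\label{gen}
Every element of $U(A)$ is a finite product of constants, binomials and their inverses. Every elementary automorphism maps $U(A)$ onto itself.
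\end{lemma}

\begin{proof}
Let $f=1+\sum x_lt^l\in U(A)$. The $x_l$ generate a nilpotent ideal $I$, and $f\prod(1-x_lt^l)$ lies in $1+I^2[t^{\pm1}]$. Repeating this, we reach $1$ in finitely many steps.

For the second claim it suffices to see that $\varphi_{j,u}$ restricts to an automorphism of $A[t^{\pm1}]$. This is clear for constant $u$. For a binomial $u=1+xt^l$, the $A$-linear map $\varphi_{j,u}-\mathrm{id}$ sends $A[t^{\pm1}]$ into $xA[t^{\pm1}]$, so it is nilpotent on $A[t^{\pm1}]$.
\end{proof}

In particular, $v$ vanishes on $U(A)$, and weak invariance extends to arguments from $U(A)$.

\begin{lemma}\label{density}
Two symbols over $R$ that agree on tuples of simple elements, over all $R$-algebras, are equal.
\end{lemma}

\begin{proof}
Take the quotient of the two symbols and treat one argument at a time. It is then enough to show that a functorial homomorphism $\chi\colon\Ln(B)^*\to B^*$, defined for algebras $B$ over a fixed ring, is trivial if it kills all simple elements. Such a $\chi$ kills the first two factors in \eqref{dec}, and it kills $U(B)$ by Lemma~\ref{gen}.

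Let $1+g\in\V_\pm(B)$, and write $g=\sum_{l\in S}b_lt^l$, where $S$ is the support of $g$. Then $1+zg\in\V_\pm(B[z])$, so $\chi(1+zg)$ is a polynomial in $z$. For $N\geq1$ put
$$C=B[x_l: l\in S]/(x_l: l\in S)^N,\qquad X=\sum_{l\in S}x_lt^l\in\Ln(C).$$
Then $X^N=0$, so $1+X$ is invertible. The element $\chi(1+X)\in C$ involves only finitely many $x_l$. Let $\rho$ be the $B$-algebra endomorphism of $C$ that fixes these $x_l$ and sends the others to zero. Then $1+\rho(X)\in U(C)$, so
$$\chi(1+X)=\rho(\chi(1+X))=\chi(1+\rho(X))=1.$$
The homomorphism $C\to B[z]/(z^N)$, $x_l\mapsto zb_l$, now gives $\chi(1+zg)\equiv1 \pmod{z^N}$. Since $N$ is arbitrary, $\chi(1+zg)=1$. Put $z=1$.
\end{proof}

\begin{lemma}\label{weak}
The following symbols are weakly invariant:
\begin{enumerate}
\item every symbol that satisfies \textup{(A)} or \textup{(B)};
\item the symbol $CC_n$.
\end{enumerate}
\end{lemma}

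\begin{proof}
Over a torsion-free ring $R$ it suffices to check weak invariance on $R\otimes\Q$-algebras. Indeed, replace the constants and the nilpotent coefficients in $u,f_0,\dots,f_n$ by indeterminates. This gives a universal case over a ring
$$C=R[s_1^{\pm1},\dots,s_p^{\pm1},x_1,\dots,x_q]/(x_1,\dots,x_q)^N,$$
which is a free $R$-module and so embeds into $C\otimes\Q$. Under (A) there is nothing to prove, so in both parts we may assume that $A$ is a $\Q$-algebra.

1. Fix simple $f_i$ over $A$. Take $u=1+zt^l$ with $l>0$ over $A[z]$, or $u=z$ over $A[z^{\pm1}]$. For $\varphi=\varphi_{j,u}$ the difference of the two sides of \eqref{inv} is a polynomial, or a Laurent polynomial, in $z$. By (B) it vanishes at $z=1,2,3,\dots$. It is therefore zero, because the corresponding Vandermonde determinants are invertible in $A$. Specializing $z$ gives all elementary automorphisms.

2. This is a special case of \cite[Corollary 3.2]{GO16}. We check it directly, with the same division into cases. Let $\varphi=\varphi_{j,u}$ be elementary. If some $f_i$ is a constant, use antisymmetry and \eqref{cc1}, noting that $\varphi$ preserves the valuations of simple elements.

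If some $f_i$ is a binomial, then by antisymmetry and \eqref{cc2} we need only see that $\varphi$ preserves residues of $n$-forms over $A[t^{\pm1}]$. For $l\ne0$ the form $t^l\theta$ is exact, hence so is its image, and both have residue $0$. The form $\varphi(\theta)=(1+t_ju^{-1}\partial u/\partial t_j)\theta$ has residue $1$, since the second summand contains only monomials with positive exponents.

If all $f_i$ are variables, the ratio of the two sides of \eqref{inv} is the product of the values of $CC_n$ obtained by replacing a nonempty set of entries $t_j$ by $u$. For a binomial $u=1+xt^l$ each factor is $1$, since the form in \eqref{cc2} is a combination of the $t^{rl}\theta$ with $r\ge1$. For constant $u$, by \eqref{cc1} a factor can differ from $1$ only if its arguments are $u,t_1,\dots,t_n$ in some order. In that case $t_j$ occurs exactly twice among the $f_i$, so there are exactly two such factors, and they cancel by antisymmetry.
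\end{proof}

\section{Proof of the main theorem}\label{proofs}

\begin{propos}\label{core}
Let $\Psi$ be a weakly invariant symbol over any ring $R$, and suppose that $\Psi(a,t_1,\dots,t_n)=1$ for all $R$-algebras $A$ and all $a\in A^*$. Then $\Psi$ equals $1$ on every tuple of simple elements that contains a constant or a binomial.
\end{propos}

\begin{proof}
\emph{Step 1: one of the arguments is a constant $a$.}
With the other arguments fixed, $\Psi$ is a character $a\mapsto a^d$, where $d\in\uZ(A)$ is compatible with change of the ring. If another argument is a binomial $1+xt^l$, then $d$ vanishes over $A/(x)$, which has the same spectrum as $A$. If another argument is a constant, replace it by an indeterminate $s$. Then $d$ vanishes along $s=1$, and the fibres of $\Spec A[s^{\pm1}]\to\Spec A$ are connected. In both cases $d=0$.

Now let the other $n$ arguments be variables. Choose $j$, and let $(y_0,\dots,y_n)$ be our tuple with $a$ replaced by $t_j$. Apply $\varphi_{j,a}$ to it and expand. Factors with two or more constants are trivial, so we obtain
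\begin{equation}\label{swap}
\prod_{i\,:\,y_i=t_j}\Psi(y_0,\dots,y_{i-1},a,y_{i+1},\dots,y_n)=1.
\end{equation}
If some $t_j$ is absent from our tuple, then for this $j$ the product has one factor, which is the value we want. Otherwise our tuple is a permutation of $(a,t_1,\dots,t_n)$. Then for each $j$ the product has two factors, and \eqref{swap} says that interchanging $a$ and $t_j$ inverts the value of $\Psi$. A sequence of such interchanges leads to $(a,t_1,\dots,t_n)$, where the value is~$1$.

\smallskip
\emph{Step 2: the arguments are variables and $k\ge1$ binomials $1+x_it^{l_i}$, and the vectors $l_1,\dots,l_k$ are all positive or all negative.}
By functoriality we may take $A=R[x_1,\dots,x_k]/(x_1,\dots,x_k)^N$. The value of $\Psi$ is then a truncated polynomial
$$F(x_1,\dots,x_k)=\sum_e c_ex_1^{e_1}\cdots x_k^{e_k},\qquad c_e\in R,\quad c_0=1.$$
Apply $\varphi_{j,s}$ over $A[s^{\pm1}]$. It multiplies the arguments equal to $t_j$ by $s$, which by Step~1 does not affect $\Psi$. In the binomials it replaces $x_i$ by $s^{l_{ij}}x_i$, where $l_{ij}$ is the $j$-th coordinate of $l_i$. Hence
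$$F(s^{l_{1j}}x_1,\dots,s^{l_{kj}}x_k)=F(x_1,\dots,x_k),\qquad 1\le j\le n.$$
Comparing coefficients, we see that $c_e\neq0$ implies $e_1l_1+\dots+e_kl_k=0$. The $l_i$ have the same sign, so this forces $e=0$. Thus $F=1$.

\smallskip
\emph{Step 3: the general case.}
We show by induction on $k\ge1$ that $\Psi$ equals $1$ whenever $k$ arguments, in any positions, lie in $U(A)$ and the rest are variables. By Lemma~\ref{gen} and Step~1 we may assume that these $k$ arguments are binomials. If their exponents have the same sign, Step~2 applies. This covers $k=1$.

Otherwise $k\ge2$, and one of the arguments is a binomial $u$ with positive exponent. Its position plays no role in what follows, so we write the tuple as $(u,f_1,\dots,f_n)$. It contains $n+1-k<n$ variables, so some $t_j$ is absent from it. Put $h_i=\varphi_{j,u}^{-1}(f_i)$. If $f_i$ is a variable, then $h_i=f_i$. If not, then $h_i\in U(A)$ by Lemma~\ref{gen}. Invariance under the elementary automorphism $\varphi_{j,u}$ gives
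\begin{align*}
\Psi(t_j,h_1,\dots,h_n)&=\Psi(ut_j,f_1,\dots,f_n)\\
&=\Psi(u,f_1,\dots,f_n)\,\Psi(t_j,f_1,\dots,f_n).
\end{align*}
Each of the tuples $(t_j,h_1,\dots,h_n)$ and $(t_j,f_1,\dots,f_n)$ consists of variables and $k-1\ge1$ elements of $U(A)$. By induction $\Psi$ equals $1$ on both. Hence $\Psi(u,f_1,\dots,f_n)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Define $m\in\uZ(R)$ by the equality of characters $\Phi(a,t_1,\dots,t_n)=a^m$, and put
$$\Psi=\Phi\cdot CC_n^{-m},\qquad \omega(l_0,\dots,l_n)=\Psi(t^{l_0},\dots,t^{l_n}).$$
Then $\omega$ is polylinear. By Lemma~\ref{weak}, the symbol $\Psi$ satisfies the hypotheses of Proposition~\ref{core}. The symbols $\Psi(f_0,\dots,f_n)$ and $\omega(v(f_0),\dots,v(f_n))$ agree on tuples of variables by definition, and both equal $1$ on all other tuples of simple elements. By Lemma~\ref{density} they coincide, which is \eqref{maineq}.

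It remains to show that $\omega(Ml_0,\dots,Ml_n)=\omega(l_0,\dots,l_n)$ for upper unitriangular $M$. After splitting the ring into a finite product, we may assume that $M$ and the $l_i$ have integer entries. Both sides then come from $R$. The value $CC_n(t^{l_0},\dots,t^{l_n})$ is unchanged by $M$ because of \eqref{cc3}. The value $\Phi(t^{l_0},\dots,t^{l_n})$ is unchanged by \eqref{inv} for the continuous automorphism $t^l\mapsto t^{Ml}$. In case (B) we use here the inclusion $R\subset R\otimes\Q$.
\end{proof}

\begin{remark}
Formula \eqref{maineq} was derived from weak invariance alone. In case (B) it therefore requires only the automorphisms $t_j\mapsto ct_j$ and $t_j\mapsto(1+ct^l)t_j$, where $c$ is a positive integer and $l>0$.
\end{remark}

\begin{remark}
In characteristic $p$, invariance under automorphisms defined over the prime field is not enough. Let $R=\mathbb F_p$ and $n=1$, and let $\sigma$ raise each coefficient of a series to the $p$-th power. It commutes with every continuous automorphism $\varphi$ for which $\varphi(t)\in\mathbb F_p((t))$. Hence the symbol $\Phi(f,g)=CC_1(\sigma(f),g)$ is invariant under all such $\varphi$. But $\Phi(a,t)=a^p$ and $\Phi(t,a)=a^{-1}$, so $\Phi$ is not of the form \eqref{maineq}.
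\end{remark}

\begin{thebibliography}{9}

\bibitem{CC}
C.~Contou-Carr\`ere, {\em Jacobienne locale, groupe de bivecteurs de Witt universel, et symbole mod\'er\'e,} C. R. Acad. Sci. Paris, S\'er. I, {\bf 318} (1994), 743--746.

\bibitem{Del}
P.~Deligne, {\em Le symbole mod\'er\'e,} Publ. Math. IH\'ES, {\bf 73} (1991), 147--181.

\bibitem{GO15}
S.~O.~Gorchinskiy, D.~V.~Osipov, {\em A higher-dimensional Contou-Carr\`ere symbol: local theory,} Sb. Math., {\bf 206} (2015), 1191--1259; arXiv:1505.03829.

\bibitem{GOCont}
S.~O.~Gorchinskiy, D.~V.~Osipov, {\em Continuous homomorphisms between algebras of iterated Laurent series over a ring,} Proc. Steklov Inst. Math., {\bf 294} (2016), 47--66; arXiv:1604.07005.

\bibitem{GO16}
S.~O.~Gorchinskiy, D.~V.~Osipov, {\em Higher-dimensional Contou-Carr\`ere symbol and continuous automorphisms,} Funct. Anal. Appl., {\bf 50} (2016), 268--280; arXiv:1604.08049.

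\bibitem{Lev}
V.~A.~Levashev, {\em Polymultiplicative maps associated with the algebra of iterated Laurent series and the higher-dimensional Contou-Carr\`ere symbol,} Mat. Sb., {\bf 217}:4 (2026), 106--136; arXiv:2601.10335. Statement numbers refer to the arXiv version.

\bibitem{Lev2}
V.~A.~Levashev, {\em Pairings on the algebra of Laurent series over a ring,} preprint (2026), arXiv:2609.06010.

\bibitem{OZ}
D.~Osipov, X.~Zhu, {\em The two-dimensional Contou-Carr\`ere symbol and reciprocity laws,} J. Algebraic Geom., {\bf 25} (2016), 703--774; arXiv:1305.6032.

\end{thebibliography}

\end{document}
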